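\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[centering]{geometry}
\usepackage{amssymb,bm,microtype}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}

\title[Convex $H^{2|2}$ monotonicity by convolution]{Inverse Gaussian convolution and multivariate convex monotonicity for the $H^{2|2}$ model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short elementary proof of the multivariate convex monotonicity theorem of Huang and Zeng for the $H^{2|2}$ model. Increasing an edge weight amounts to adding an independent inverse Gaussian variable to one coordinate of the random potential and taking a conditional expectation. This is read off from one Laplace transform, and the theorem then follows from Jensen's inequality. The argument treats all edges alike and uses neither supersymmetry nor a reduction to two vertices.
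\end{abstract}

\maketitle

\section{Introduction}
We derive the convex monotonicity of the $H^{2|2}$ supersymmetric hyperbolic sigma model from a translation of the integration variables and Jensen's inequality. The model is due to Zirnbauer~\cite{Zir}, and Sabot and Tarr\`es~\cite{ST} identified its $t$-field with the mixing measure of the vertex-reinforced jump process. Poudevigne~\cite[Theorem~6]{Pou} proved monotonicity in the edge weights for convex functions of $\sum_i p_ie^{t_i}$ with $p_i\geq0$, and deduced that this process has a unique phase transition. Huang and Zeng~\cite{HZ} formulated and proved the theorem for jointly convex observables.

The statement involves only real integrals. Let $N\geq1$ and $V=\{1,\dots,N,\delta\}$. Give each edge $\{i,j\}$ of the complete graph on $V$ a weight $W_{ij}=W_{ji}>0$, and put $W_{ii}=0$. For $\bm t\in\R^N$, set $t_\delta=0$ and $e^{\bm t}=(e^{t_1},\dots,e^{t_N})$. The law of the $t$-field pinned at $\delta$ is
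\begin{equation}\label{eq:nu}
    d\nu^W(\bm t)=\exp\Big(-\sum_{\{i,j\}}W_{ij}\big(\cosh(t_i-t_j)-1\big)\Big)\sqrt{\mathcal D_W(\bm t)}\,\prod_{i=1}^N\frac{e^{-t_i}\,dt_i}{\sqrt{2\pi}},
\end{equation}
where each edge is counted once, and $\mathcal D_W(\bm t)=\sum_{\tau}\prod_{\{i,j\}\in\tau}W_{ij}e^{t_i+t_j}$ is a sum over the spanning trees $\tau$ on $V$.

\begin{theo}[Multivariate $H^{2|2}$ monotonicity theorem~\cite{HZ}]\label{th:main}
For every convex function $F:(0,\infty)^N\to\R$, the integral
\begin{equation*}
    J(W)=\int F(e^{t_1},\dots,e^{t_N})\,d\nu^W(\bm t)\in(-\infty,+\infty]
\end{equation*}
is a non-increasing function of each weight $W_{ij}$, where $i,j\in V$ and $i\neq j$.
\end{theo}

No smoothness or growth condition is imposed on $F$.

We know of two earlier approaches. Poudevigne passes to a random Schr\"odinger operator, uses the conditional laws of its potential to reduce the graph to two vertices, and there constructs a coupling of tilted Gaussian laws. The outcome~\cite[Theorem~5]{Pou} is a martingale coupling of the whole field, so it also yields Theorem~\ref{th:main}. Huang and Zeng write $J$ as a Berezin integral and differentiate in a boundary weight $W_{i\delta}$. They find the sign of the derivative through supersymmetric integrations by parts, an auxiliary integral over the weight, and Gaussian integration in horospherical coordinates. The other edges are then reached by moving the root and replacing $F$ by its perspective function, and general $F$ by approximation. A combination of the two approaches, which keeps the graph reduction, is given in~\cite[Appendix~A]{HZ}.

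Our proof needs none of these steps. The only property of the model that it takes as input is the classical normalization~\eqref{eq:norm} below, which we reprove in Appendix~\ref{app:norm} for completeness.

\subsection{Overview of the proof}
Consider the potential $\beta_i=\frac12\sum_jW_{ij}e^{t_j-t_i}$, $i\in V$. To increase the weight of an edge $\{a,b\}$, we discard $\beta_b$, add an independent inverse Gaussian variable to $\beta_a$, and call the resulting vector $X$. We show that $\E[e^{\bm t}\mid X]$ has exactly the law of the field with the increased weight.

The tools are known. The potential and its Laplace transform were introduced by Sabot, Tarr\`es and Zeng~\cite{STZ}, who also showed that the potential determines the field. Lemma~\ref{lemm:laplace} and its proof are, for $\theta_\delta=1$, those of Disertori, Merkl and Rolles~\cite[Section~3.1]{DMR}. In~\cite[Section~4]{DMR} they compare such transforms to recover the martingale of Sabot and Zeng~\cite{SZ}, and we identify our conditional expectation in the same way. Letac and Weso\l owski~\cite[Section~4.4]{LW} observed that adding independent inverse Gaussian variables to the potential increases the boundary weights in its law. Our contribution is to notice that this convolution is a martingale coupling of the fields, and that discarding $\beta_b$ instead of $\beta_\delta$ makes it work for every edge. We have not found this argument in the literature.

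\section{An elementary proof of the \texorpdfstring{$H^{2|2}$}{H2|2} monotonicity theorem}

\subsection{Normalization and notation}
For all positive weights $W$,
\begin{equation}\label{eq:norm}
    \int e^{t_k}\,d\nu^W(\bm t)=1\qquad\text{for every }k\in V.
\end{equation}
This identity is due to Disertori, Spencer and Zirnbauer~\cite[(1.4) and (B.3)]{DSZ}. The case $k=\delta$ says that $\nu^W$ is a probability measure. Since a convex function lies above an affine one, \eqref{eq:norm} also shows that $J(W)$ is well defined in $(-\infty,+\infty]$.

We define the potential at every vertex, the root included:
\begin{equation}\label{eq:beta}
    \beta^W_i(\bm t)=\frac12\sum_{j\in V}W_{ij}e^{t_j-t_i},\qquad i\in V.
\end{equation}
The argument of the exponential in~\eqref{eq:nu} is then $\sum_{\{i,j\}}W_{ij}-\sum_{i\in V}\beta_i^W(\bm t)$.

\subsection{A Laplace transform}

\begin{lemm}[Weighted Laplace transform]\label{lemm:laplace}
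For every $\theta\in(0,\infty)^V$ and $k\in V$,
\begin{equation}\label{eq:laplace}
    \int e^{t_k}\,e^{-\sum_{i\in V}(\theta_i^2-1)\beta^W_i(\bm t)}\,d\nu^W(\bm t)
    =\frac{\theta_k}{\prod_{i\in V}\theta_i}\,\prod_{\{i,j\}}e^{-W_{ij}(\theta_i\theta_j-1)}.
\end{equation}
\end{lemm}

\begin{proof}
Put $\widetilde W_{ij}=\theta_i\theta_jW_{ij}$ and substitute $t_i=s_i+\log(\theta_i/\theta_\delta)$, so that $s_\delta=0$. As a spanning tree has $N$ edges,
\begin{gather*}
    \theta_i^2\beta_i^W(\bm t)=\beta_i^{\widetilde W}(\bm s),\qquad
    \sqrt{\mathcal D_W(\bm t)}=\theta_\delta^{-N}\sqrt{\mathcal D_{\widetilde W}(\bm s)},\\
    e^{t_k}\prod_{i=1}^Ne^{-t_i}=\theta_\delta^{N}\,\frac{\theta_k}{\prod_{i\in V}\theta_i}\;e^{s_k}\prod_{i=1}^Ne^{-s_i}.
\end{gather*}
Hence the left side of~\eqref{eq:laplace} equals the right side times $\int e^{s_k}d\nu^{\widetilde W}(\bm s)$. This last integral is $1$ by~\eqref{eq:norm}.
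\end{proof}

\subsection{Example: a single edge}
Take $N=1$ and $W_{1\delta}=w$, and let $T_w=\beta^W_\delta=\frac w2e^{t_1}$. Lemma~\ref{lemm:laplace} with $k=\delta$, $\theta_1=1$ and $\theta_\delta=\sqrt{1+\lambda}$ gives
\begin{equation}\label{eq:IG}
    \E\big[e^{-\lambda T_w}\big]=e^{-w(\sqrt{1+\lambda}-1)},\qquad\lambda\geq0.
\end{equation}
Thus $T_w$ has the law of an inverse Gaussian subordinator at time $w$. Since $e^{t_1}=2T_w/w$, Theorem~\ref{th:main} for $N=1$ reflects the familiar fact that the time average of an integrable subordinator is a reverse martingale. Below we use only the existence of a positive random variable satisfying~\eqref{eq:IG}.

\subsection{The general case}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Fix distinct $a,b\in V$, and let $W'$ be obtained from $W$ by adding $w>0$ to the weight of $\{a,b\}$. Take independent $\bm t\sim\nu^W$, $\bm t'\sim\nu^{W'}$ and $T_w$ as in~\eqref{eq:IG}. Define two random vectors indexed by $V\setminus\{b\}$:
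\begin{equation*}
    X_i=\beta_i^W(\bm t)+T_w\mathbf 1_{\{i=a\}},\qquad X'_i=\beta_i^{W'}(\bm t').
\end{equation*}

First, $X'$ determines $\bm t'$. Indeed, by~\eqref{eq:beta} the positive numbers $y_i=e^{t'_i-t'_b}$ solve the linear system
\begin{equation}\label{eq:system}
    2X'_i\,y_i-\sum_{j\neq b}W'_{ij}\,y_j=W'_{ib},\qquad i\neq b.
\end{equation}
Its matrix is invertible: since $W'_{ib}>0$, it becomes strictly diagonally dominant when each column $j$ is multiplied by $y_j$. As $y_b=1$ and $e^{t'_k}=y_k/y_\delta$, Cramer's rule gives a Borel map $\Psi$ with $e^{\bm t'}=\Psi(X')$.

Next, let $\lambda\in[0,\infty)^{V\setminus\{b\}}$, and take $\theta_b=1$ and $\theta_i=\sqrt{1+\lambda_i}$ for $i\neq b$. Replacing $W$ by $W'$ multiplies the right side of~\eqref{eq:laplace} by $e^{-w(\theta_a-1)}=\E[e^{-\lambda_aT_w}]$, whatever the value of $k$. Therefore
\begin{equation*}
    \E\big[e^{t_k}e^{-\lambda\cdot X}\big]=\E\big[e^{t'_k}e^{-\lambda\cdot X'}\big],\qquad k\in V.
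\end{equation*}
A finite measure on $[0,\infty)^{V\setminus\{b\}}$ is determined by its Laplace transform, so for every Borel function $g\geq0$,
\begin{equation}\label{eq:key}
    \E\big[e^{t_k}g(X)\big]=\E\big[e^{t'_k}g(X')\big],\qquad k\in V.
\end{equation}

For $k=\delta$, this says that $X$ and $X'$ have the same law. For $k\neq\delta$, the right side of~\eqref{eq:key} is then $\E[\Psi_k(X')g(X')]=\E[\Psi_k(X)g(X)]$, which means that $\E[e^{\bm t}\mid X]=\Psi(X)$. By the conditional Jensen inequality,
\begin{equation*}
    J(W)=\E\big[F(e^{\bm t})\big]\geq\E\big[F(\Psi(X))\big]=\E\big[F(\Psi(X'))\big]=J(W').\qedhere
\end{equation*}
\end{proof}

\begin{rema}
For $b=\delta$, the coupling has a graphical meaning. Attach a new leaf to $a$ by an edge of weight $w$. This preserves the law of $\bm t$ and adds an independent copy of $T_w$ to $\beta_a$. Merging the leaf with the root produces the weights $W'$, and merging a vertex with the root is one backward step of the Sabot--Zeng martingale~\cite{SZ}.
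\end{rema}

\begin{rema}
The method of~\cite{HZ} also expresses the derivative of $J$ through the Hessian of a smooth $F$, which we do not attempt. Our argument relies on the exact identity~\eqref{eq:norm}, and we make no claim about the $H^{2|4}$ model.
\end{rema}

\appendix
\section{Normalization of the \texorpdfstring{$t$}{t}-field}\label{app:norm}
We prove~\eqref{eq:norm} by induction on $N$, the case $N=0$ of a unit point mass being trivial. The computation adapts to the variables $\bm t$ the Gaussian elimination used in~\cite{STZ} and~\cite[Section~2]{LW}.

Let $H=2\operatorname{diag}(\beta^W(\bm t))-W$. This is the unique $V\times V$ matrix that has off-diagonal entries $-W_{ij}$ and annihilates the vector $(e^{t_i})_{i\in V}$. Write $H_\circ$ for $H$ without the row and column $\delta$. The matrix $(e^{t_i}H_{ij}e^{t_j})$ is the Laplacian with conductances $W_{ij}e^{t_i+t_j}$, so the matrix-tree theorem turns~\eqref{eq:nu} into
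\begin{equation*}
    d\nu^W(\bm t)=e^{-\frac12\langle\bm 1,H\bm 1\rangle}\sqrt{\det H_\circ}\,\prod_{i=1}^N\frac{dt_i}{\sqrt{2\pi}}.
\end{equation*}

Put $m=\sum_jW_{Nj}$, and replace the variable $t_N$ by
\begin{equation*}
    x=H_{NN}=e^{-t_N}\sum_{j\neq N}W_{Nj}e^{t_j}\in(0,\infty),\qquad |dt_N|=\frac{dx}{x}.
\end{equation*}
The Schur complement $\widehat H=(H_{ij}-W_{iN}W_{Nj}/x)_{i,j\neq N}$ annihilates $(e^{t_i})_{i\neq N}$. It is therefore the matrix associated with the weights $\widehat W_{ij}(x)=W_{ij}+W_{iN}W_{Nj}/x$, $i\neq j$, on $V\setminus\{N\}$. Moreover $\det H_\circ=x\det\widehat H_\circ$ and $\langle\bm 1,H\bm 1\rangle=\langle\bm 1,\widehat H\bm 1\rangle+(x-m)^2/x$. In the new variables, $\nu^W$ thus becomes
\begin{equation*}
    d\nu^{\widehat W(x)}(t_1,\dots,t_{N-1})\,d\mu(x),\qquad d\mu(x)=e^{-\frac{(x-m)^2}{2x}}\frac{dx}{\sqrt{2\pi x}}.
\end{equation*}

By the induction hypothesis and the relation $e^{t_N}=x^{-1}\sum_{j\neq N}W_{Nj}e^{t_j}$, the integral in~\eqref{eq:norm} equals $\int d\mu$ if $k\neq N$, and $\int\frac mx\,d\mu$ if $k=N$. The substitution $x\mapsto m^2/x$ shows that these two numbers are equal. With $z=\sqrt x-m/\sqrt x$, their average is
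\begin{equation*}
    \int_0^\infty\frac12\Big(1+\frac mx\Big)d\mu(x)=\int_\R e^{-z^2/2}\frac{dz}{\sqrt{2\pi}}=1.
\end{equation*}
This proves~\eqref{eq:norm}.\qed

\end{document}
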